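# No area law for eigenstates with cavity induced quasiperiodic interactions in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bose–Hubbard chain with quasiperiodic infinite-range interactions is studied analytically in the standard thermodynamic limit. Exact diagonalization of up to nine sites has suggested that its many-body localized regime disappears in this limit. We prove that area-law localization does disappear. For every nonzero cavity coupling and every window of rescaled energy, all but a polynomially small fraction of the eigenstates have half-chain entanglement entropy at least $\frac1{250}\ln K$, where $K$ is the number of sites. The result survives on-site disorder of any fixed strength. For typical eigenstates a logarithmic bound persists for couplings up to $K^{1/2-\delta}$. The mechanism is resonant exchange of energy between the halves of the chain through the cavity, and no assumption on level statistics or local thermalization is needed.

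## I. Introduction

Strong disorder can prevent an interacting chain from thermalizing, a phenomenon known as many-body localization (MBL) [1]; see the reviews [2,3]. A defining property of the localized phase is the area law for the entanglement of eigenstates. For short-range spin chains, quasilocal integrals of motion have been constructed under an assumption on level statistics [4,5], and they imply this law [5].

Long-range interactions are expected to destroy MBL through resonances between distant excitations [6–8]. These arguments are perturbative and not rigorous. Cavity mediated interactions are a delicate case, since they couple all pairs of atoms, but only with strength $1/K$. Sierant *et al.* found numerical signatures of MBL in their presence [9]. Chanda and Zakrzewski confirmed them at finite times for up to 100 sites, and left the thermodynamic limit open [10]. Rigorous entanglement bounds are known for such interactions, but they concern gapped ground states [11].

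Kubala, Sierant, Morigi and Zakrzewski [12] considered a cavity mode incommensurate with the lattice, with no other disorder. For $K=7$–$9$ they found localized eigenstates and a mobility edge in the rescaled energy. From the drift with $K$ they predicted that almost all states delocalize in the standard thermodynamic limit.

Here we prove this prediction for the entanglement criterion: the area law fails in every window of rescaled energy, at every coupling. We also treat added on-site disorder, which covers the disordered spin chain of [10], and couplings that grow with $K$. To our knowledge these are the first rigorous results on the fate of MBL in these models. Our lower bound is logarithmic, and we do not prove a volume law.

Section II defines the model. Section III states the results and reduces them to the decay of an echo, which is proved in Section IV. The Appendix describes the eigenstates at positive rescaled energy.

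## II. Hamiltonian

For $K$ bosons on an open chain of $K$ sites the Hamiltonian is [12,13]

$$
H=H_0-U_1X^2,\qquad X=\frac1{\sqrt K}\sum_i Z_in_i,\qquad Z_i=\cos(2\pi\beta i+\phi_0), \tag{1}
$$

$$
H_0=-J\sum_i(b_i^\dagger b_{i+1}+\text{h.c.})+\frac U2\sum_i n_i(n_i-1)+\sum_i w_in_i ,
$$

with $J\ne0$ and $U>0$. The $w_i$ are bounded, independent and identically distributed. The case $w_i=0$ is the model of [12].

We take either $\beta=(\sqrt5-1)/2$ with any $\phi_0$, or $\beta=1/2$ with $\phi_0=0$. Only three properties of $Z_i$ are used, where $c,C$ denote positive constants.

- **(Z1)** Sums of $Z_i$ over intervals are uniformly bounded.
- **(Z2)** The sum of $(Z_{i+1}-Z_i)^2$ over a long interval is at least $c$ times its length.
- **(Z3)** For large $K$ there is an integer $q\in[K/8,K/4]$ with $|Z_{i+q}-Z_i|\le C/K$ for all $i$.

The first two follow by summing geometric series. For the third, take $q$ to be a Fibonacci number or an even number, respectively.

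Let $A$ be the first $\lfloor K/2\rfloor$ sites and $B$ the rest. For a vector $v$, let $\Lambda(v)$ be the largest eigenvalue of $\mathrm{Tr}_B|v\rangle\langle v|$. Thus $\sqrt{\Lambda(v)}$ is the operator norm of the coefficient matrix of $v$, and is at most $\|v\|$. The entanglement entropy of a normalized state obeys $S\ge-\ln\Lambda$, as do all its Rényi entropies.

Most of the work concerns a *truncated chain*. This is the model (1) with the following modifications.

- Each site holds at most $n_*$ bosons, where $1\le n_*\le\lceil\ln^2K\rceil$. The fixed density $\rho$ satisfies $c\le\rho\le n_*/2$.
- $H_0$ may also contain $W\sum Z_in_i$ and $U'\sum n_in_{i+1}$, with bounded $W$ and $U'$.
- One site may be removed. Its neighbors then carry an arbitrary number-conserving term whose norm is at most a power of $\ln K$. We call this a *defect*.

Let $\mathcal D$ be the dimension of its Hilbert space, $\tau=\mathcal D^{-1}\mathrm{Tr}$, and $\|O\|_p=\tau(|O|^p)^{1/p}$. We write $a\lesssim b$ if $a\le C(\ln K)^Cb$, with $C$ depending only on fixed parameters. All local terms of $H_0$ then have norm $\lesssim1$.

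**Lemma 1.** Consider $m$ sites of a truncated chain with a fixed total particle number, with their normalized trace, and fix $p<\infty$.

(a) If $|a_i|\le1$, then $\|\sum a_in_i-\tau(\sum a_in_i)\|_p\lesssim\sqrt m$.

(b) Let $O_i$ be Hermitian, number conserving and supported in an interval of length $R\le m$ around $i$, with $\|O_i\|\le a$. Suppose $O_i$ is traceless in each particle-number sector of that interval. Then $\|\sum_iO_i\|_p\lesssim a\sqrt{mR}$.

*Proof.* (a) Given the multiset of occupations, their order is a uniform random permutation, and the mean is unchanged. Revealing the occupations one at a time gives a martingale with increments $O(n_*)$. Azuma's inequality applies.

(b) Split the terms into $O(R)$ classes of $O(m/R)$ terms with disjoint supports. Condition on the particle numbers in the intervals of one class. The trace then factorizes, so the terms are independent centered random variables. Hoeffding's inequality bounds each class by $Ca\sqrt{m/R}$. ∎

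Commutators of number-conserving operators satisfy the trace condition in (b). By (a) and (Z1), $\|X\|_p\lesssim1$.

## III. Spectral properties

As in [12], the rescaled energy is $\epsilon=(E-E_{\min})/(E_{\max}-E_{\min})$. The statements below hold for every orthonormal eigenbasis. The expectation $\mathbb E$ is over the $w_i$, if present. No average over $\phi_0$ is needed.

**Theorem 1.** Fix $U_1\neq0$ and $0\le\epsilon_1<\epsilon_2\le1$. For all large $K$, the expected fraction of the eigenstates of (1) with $\epsilon\in[\epsilon_1,\epsilon_2]$ that have

$$S<\tfrac1{250}\ln K$$

is at most $K^{-1/250}$.

**Theorem 2.** Fix $0<\delta\le1/2$, and let $U_1$ depend on $K$ with

$$c\le|U_1|\le CK^{1/2-\delta}. \tag{2}$$

For all large $K$, the expected fraction of all eigenstates of (1) with $S<\frac{\delta}{125}\ln K$ is at most $K^{-\delta/125}$. The same holds for spinless fermions at half filling with a nearest-neighbor interaction, that is, for the random-field XXZ chain with the cavity term.

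The idea is as follows. In an eigenstate, the energy of $B$ nearly determines the energy of $A$. A broad distribution of the latter therefore forces entanglement, as for a conserved particle number [14]. We control this distribution by a finite-time average, in the manner of quantum ergodicity proofs [15].

Consider a truncated chain satisfying (2). Write $H_0=H_A+H_B+h_{AB}$, where $h_{AB}$ collects the terms that cross the cut. Set

$$
T=K^{\delta/12},\qquad \Delta=(1+|U_1|)\,T^{1/10},\qquad u_\lambda=e^{i\lambda H_A},
$$

and define the echo

$$F_\lambda(t)=\tau\big(u_\lambda^\dagger e^{iHt}u_\lambda e^{-iHt}\big).$$

It is the characteristic function of the energy transferred to $A$ in time $t$.

**Proposition 1.** For $|\lambda|\le1/\Delta$ and $1\le t\le T$,

$$\mathbb E|F_\lambda(t)|\lesssim(1+U_1^2\lambda^2t)^{-1/2}+T^{-1}.$$

This is proved in Section IV. It implies an entanglement bound that holds even for approximate eigenstates.

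**Proposition 2.** There is a function $\Theta\geq0$ of the disorder, with $\mathbb E\Theta\lesssim T^{-1/5}$, that has the following property. Let $\sum_a|v_a\rangle\langle v_a|\le1$, let $E_a$ be real, and put $\kappa^2=\mathcal D^{-1}\sum_a\|(H-E_a)v_a\|^2$. Then

$$\mathcal D^{-1}\sum_a\Lambda(v_a)\le\Theta+C(T\kappa+\kappa^2).$$

*Proof.* Fix $v$ and $E$. Let $P_k$ and $P'_k$ be the spectral projectors of $H_A$ and $E-H_B$ on $[k\Delta,(k+1)\Delta)$. In $v=\sum P_kP'_{k'}v$, the terms with $|k-k'|\ge2$ have total norm at most $\|(H_A+H_B-E)v\|/\Delta$. The terms with a given value of $k-k'\in\{0,\pm1\}$ form a block diagonal coefficient matrix. Hence

$$
\sqrt{\Lambda(v)}\le3\max_k\|P_kv\|+\Delta^{-1}\|(H_A+H_B-E)v\|. \tag{3}
$$

The Fejér kernel $\Delta\int_{-1/\Delta}^{1/\Delta}(1-\Delta|\lambda|)e^{i\lambda x}d\lambda$ is nonnegative and exceeds $1/2$ for $|x|\le\Delta$. This gives Esseen's inequality,

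$$
\max_k\|P_kv\|^2\le2\Delta\int_{-1/\Delta}^{1/\Delta}|\langle v|u_\lambda|v\rangle|\,d\lambda. \tag{4}
$$

Let $\bar u_\lambda=T^{-1}\int_0^Te^{iHt}u_\lambda e^{-iHt}dt$. Replacing $u_\lambda$ by $\bar u_\lambda$ changes the integrand by at most $2T\|v\|\,\|(H-E)v\|$.

For any operator $O$, the hypothesis on the $v_a$ gives

$$\sum_a|\langle v_a|O|v_a\rangle|\le\mathcal D\|O\|_2,\qquad \sum_a\|Ov_a\|^2\le\mathcal D\|O\|_2^2 .$$

Square (3), insert (4) and sum over $a$. The claimed inequality follows with

$$
\Theta=C\Delta\int_{-1/\Delta}^{1/\Delta}\|\bar u_\lambda\|_2\,d\lambda+C\Delta^{-2}\|h_{AB}-U_1X^2\|_2^2 .
$$

The second term is $\lesssim T^{-1/5}$. For the first, Proposition 1 gives

$$
\mathbb E\|\bar u_\lambda\|_2^2\le\frac2T\int_0^T\mathbb E|F_\lambda(t)|\,dt\lesssim\frac1{|U_1\lambda|\sqrt T}+\frac1T .
$$

Its expectation is therefore $\lesssim\big(\Delta/(|U_1|\sqrt T)\big)^{1/2}+T^{-1/2}\lesssim T^{-1/5}$. ∎

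*Proof of Theorem 2.* From now on $n_*=\lceil\ln^2K\rceil$ for bosons. The number of configurations of $m$ bosons on $K$ sites, $\mathcal N(m)=\binom{m+K-1}{K-1}$, satisfies

$$
\mathcal N(m)/\mathcal N(m-1)\in[3/2,\,2K/m]\qquad(1\le m\le K). \tag{5}
$$

A given site thus holds at least $k$ bosons in a fraction $\mathcal N(K-k)/\mathcal N(K)\le(2/3)^k$ of all configurations.

Let $\Pi$ project on the configurations with all $n_i\le n_*$, and put $v_a=\Pi\psi_a$ for the eigenstates $\psi_a$. The average of $\|\psi_a-v_a\|^2$ is at most $K(2/3)^{n_*}$. Only hopping connects the ranges of $\Pi$ and $1-\Pi$, so

$$\|(\Pi H\Pi-E_a)v_a\|\le2|J|K\|\psi_a-v_a\|.$$

Hence $\kappa$ decays faster than any power of $K$. By Proposition 2, the expected average of $\Lambda(\psi_a)$ is $\lesssim K^{-\delta/60}$. Markov's inequality at the level $K^{-\delta/125}$ completes the proof.

After a Jordan–Wigner transformation, the fermionic model is itself a truncated chain with $n_*=1$ and $\rho=1/2$. For it we take $v_a=\psi_a$. ∎

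*Proof of Theorem 1.* Write

$$
H=\tfrac U2Q+H_1,\qquad Q=\sum_in_i^2,\qquad\|H_1\|\le C_1K. \tag{6}
$$

A rescaled energy $\epsilon$ then corresponds to $E=\frac U2\epsilon K^2+O(K)$.

Suppose $\epsilon_1=0$. The mean of $Q$ over all configurations is $O(K)$. By Weyl's inequality, the window contains a fraction $1-O(1/K)$ of the spectrum. The bound $\lesssim K^{-1/120}$ on the average of $\Lambda$, obtained above with $\delta=1/2$, then holds in the window too.

Suppose $\epsilon_1>0$. Typical eigenstates now have one macroscopically occupied site. A *sector* $\sigma=(i_0,k)$ is the span of the configurations in which site $i_0$ holds $k>n_*$ bosons and all others hold at most $n_*$. Let $\mathcal D_\sigma$ be its dimension. The following lemma is proved in the Appendix.

**Lemma 2.** There are a nonrandom number $\mathcal D_*$ and a nonrandom collection of sectors with the following properties.

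(i) The window contains at least $c\mathcal D_*$ eigenstates $\psi_a$, and $\sum_\sigma\mathcal D_\sigma\le K^{o(1)}\mathcal D_*$.

(ii) Each sector carries an operator $H_\sigma$ which, up to a constant, is a truncated chain with a defect at $i_0$. It also contains vectors $v_{a\sigma}$ with $\sum_a|v_{a\sigma}\rangle\langle v_{a\sigma}|\le1$.

(iii) Both $\sum_{a,\sigma}\|(H_\sigma-E_a)v_{a\sigma}\|^2$ and $\sum_a\|\psi_a-\sum_\sigma v_{a\sigma}\|^2$ are at most $K^{-1+o(1)}\mathcal D_*$.

Sectors with $i_0\in A$ are distinguished by mutually orthogonal projectors acting on $A$, and likewise for $B$. Within each of these two groups $\Lambda$ is subadditive, so

$$\Lambda\Big(\sum_\sigma v_{a\sigma}\Big)\le2\sum_\sigma\Lambda(v_{a\sigma}).$$

Apply Proposition 2 in each sector, with $\delta=1/2$. By (i), (iii) and the Cauchy–Schwarz inequality, $\sum_\sigma\mathcal D_\sigma\kappa_\sigma\le K^{-1/2+o(1)}\mathcal D_*$. Therefore

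$$
\mathbb E\sum_a\Lambda(\psi_a)\le K^{o(1)}\mathcal D_*\big(T^{-1/5}+TK^{-1/2}\big)\le K^{-1/120+o(1)}\mathcal D_* .
$$

In both cases, Markov's inequality at the level $K^{-1/250}$ gives the theorem. ∎

## IV. Time dynamics

We now prove Proposition 1. The case $\lambda=0$ is trivial, so fix $0<|\lambda|\le1/\Delta$ and write $u=u_\lambda$. Note that $|\lambda|\le1$ and $|U_1\lambda|\le1$. Let $O(s)=e^{iH_0s}Oe^{-iH_0s}$.

We use the Lieb–Robinson bound [16] in the following form. Set $R=T\ln^CK$ with $C$ large. Take two evolutions of duration at most $2T$, generated by terms of bounded range and norm $\lesssim1$, whose terms agree within distance $R$ of a site. On a local operator of norm $\lesssim1$ at that site, they differ by at most $K^{-10}$.

The echo is $F_\lambda(t)=\tau(\mathcal W(t))$, where $\mathcal W(t)=e^{iu^\dagger Hut}e^{-iHt}$. This unitary is the ordered exponential generated by $e^{iHs}(u^\dagger Hu-H)e^{-iHs}$. Here

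$$
u^\dagger Hu-H=h+G(X,Y),\qquad G(X,Y)=-U_1\lambda\,(XY+YX+\lambda Y^2),
$$

with $h=u^\dagger h_{AB}u-h_{AB}$ and

$$
Y=\frac{u^\dagger Xu-X}{\lambda}=-\int_0^1u_{\alpha\lambda}^\dagger\,i[H_A,X]\,u_{\alpha\lambda}\,d\alpha. \tag{7}
$$

Lemma 1(b) gives $\|Y\|_p\lesssim1$. By Duhamel's formula, a change of the generator changes $F_\lambda(t)$ by at most the time integral of the $\|\cdot\|_2$ norm of that change.

**Removing the back-action of the cavity.** Let $O$ be $X$ or $Y$. Up to Lieb–Robinson errors, $\sqrt K\,O(s)$ is a sum of at most $K$ number-conserving terms of norm $\lesssim1$ and range $O(R)$. The commutator of each term with $\sqrt KX$ has norm $\lesssim R$. Lemma 1(b) yields

$$\|[X,O(s)]\|_p\lesssim R^{3/2}K^{-1/2}.$$

The same bound holds for $O=h$, which is a single term of range $O(R)$. In all three cases,

$$
\|e^{iHt}Oe^{-iHt}-O(t)\|_4\le|U_1|\int_0^t\|[X^2,O(s)]\|_4\,ds\lesssim T^{5/2}K^{-\delta}.
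$$

We may thus replace the generator by $h(s)+G(X(s),Y(s))$. The cost in $F_\lambda$ is $\lesssim T^{7/2}K^{-\delta}\le T^{-1}$.

**Independent blocks.** Put $r=\lceil T^8\rceil$ and $\ell=\lfloor K/r\rfloor$. Then $r=O(K^{1/3})$ and $R\ll\ell$. Let $I_0$ consist of the sites within distance $3R$ of the cut. Divide the rest of the chain into $O(r)$ intervals $I_j$ of length at most $\ell$.

We choose the intervals so that there is a family $\mathcal J$ of at least $cr$ blocks in $A$, of length $\ell$, with the following property. For $j\in\mathcal J$, the translate $I_j+q$ is a block $I_{j'}$ in $B$, and neither block meets the defect. This is possible because $q$ in (Z3) lies in $[K/8,K/4]$.

Let $H_j$ be the restriction of $H_0$ to $I_j$, and let $N_j$ be the particle number there. For $j\neq0$ define

$$
\xi_j(s)=\frac1{\sqrt K}\,e^{iH_js}\sum_{i\in I_j}Z_i\Big(n_i-\frac{N_j}{|I_j|}\Big)e^{-iH_js}.
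$$

Set $\eta_j(s)=[\xi_j(s-\lambda)-\xi_j(s)]/\lambda$ for blocks in $A$, and $\eta_j=0$ for blocks in $B$.

Only $O(rR)$ sites lie in $I_0$ or within distance $O(R)$ of a block boundary. The Lieb–Robinson bound, (7) and (Z1) therefore give

$$
\Big\|X(s)-\sum_j\xi_j(s)\Big\|+\Big\|Y(s)-\sum_j\eta_j(s)\Big\|\lesssim\frac{rR}{\sqrt K}.
$$

Likewise, $h(s)$ can be replaced by a number-conserving Hermitian operator on $I_0$. These replacements cost $\lesssim TrR/\sqrt K\lesssim T^{-2}$.

Now condition on all the $N_j$. The trace becomes a product of normalized block traces $\tau_j$, and the ordered exponential factorizes. Its factor on $I_0$ has trace of modulus at most one. It remains to bound the conditional trace of the ordered exponential of $G(\sum\xi_j,\sum\eta_j)$.

**Gaussian fields.** Collective fluctuations are expected to be Gaussian [17]. We make this quantitative by Lindeberg's replacement method [18], which also removes the time ordering.

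The operators $\xi_j,\eta_j$ have zero $\tau_j$-trace. By Lemma 1, their $p$-norms are $\lesssim r^{-1/2}$, uniformly in the $N_j$. Since $\tau_j$ is a trace, the function

$$C_j(s-s')=\tau_j\big(\xi_j(s)\xi_j(s')\big)$$

is real, even and positive definite. Let $\tilde\xi_j$ be independent centered real Gaussian processes with these covariances. Define $\tilde\eta_j$ from $\tilde\xi_j$ by the same difference formula.

Replace $(\xi_j,\eta_j)$ by $(\tilde\xi_j,\tilde\eta_j)$ one block at a time, including the Gaussian average in the trace. At a fixed time, the fields $\xi$ of the other blocks are commuting, independent and centered, and so are the fields $\eta$. Their sums have $p$-norms $\lesssim1$ by the Marcinkiewicz–Zygmund inequality.

The generator is therefore $G_0+G_1+G_2$, where $G_k$ has degree $k$ in the fields of block $j$ and $\|G_k\|_p\lesssim r^{-k/2}$. Expand in a Dyson series around $G_0$, whose propagator acts trivially on block $j$. The traces of the terms of total degree at most two depend on block $j$ only through its first two moments. They are unchanged by the replacement.

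The remainder consists of second-order terms containing $G_2$ and a third-order term with one full propagator. All propagators are unitary, so Hölder's inequality bounds the remainder by $\lesssim T^3r^{-3/2}$. Summing over blocks, the total cost is $\lesssim T^3r^{-1/2}\le T^{-1}$.

Let $x$ and $y$ be the sums of the $\tilde\xi_j$ over $A$ and over $B$, and let $d(s)=[x(s-\lambda)-x(s)]/\lambda$. The ordered exponential has become

$$
\exp\Big(-iU_1\lambda\int_0^t\big[2xd+\lambda d^2+2yd\big]\,ds\Big).
$$

Averaging over $y$ leaves a factor of modulus $\exp(-2U_1^2\lambda^2\langle d,C_yd\rangle)$, where $C_y$ is the covariance operator of $y$ on $[0,t]$.

A nonnegative quadratic form in a centered Gaussian vector has the law of $\sum_k\gamma_kz_k^2$, with $\gamma_k\ge0$ and independent standard normal $z_k$. The average over $x$ is consequently

$$
\prod_k(1+4U_1^2\lambda^2\gamma_k)^{-1/2}\le(1+4U_1^2\lambda^2\Gamma)^{-1/2}, \tag{8}
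$$

where

$$\Gamma=\sum_k\gamma_k=\int_0^t\!\!\int_0^tC_d(s-s')\,C_y(s-s')\,ds\,ds' .$$

**Resonance between the two halves.** It remains to show that $\Gamma\gtrsim t$, except with probability $\lesssim T^{-1}$ over the $N_j$ and the disorder. In terms of the spectral measures of $x$ and $y$,

$$
\Gamma[\mu_x,\mu_y]=\iint\frac{\sin^2(\lambda\omega/2)}{(\lambda/2)^2}\,\Big|\int_0^te^{i(\omega-\omega')s}ds\Big|^2\mu_x(d\omega)\,\mu_y(d\omega'). \tag{9}
$$

This is increasing in both measures. So $\Gamma\ge\Gamma[\mu,\mu']$, where $\mu$ and $\mu'$ are the spectral measures of $\mathcal C=\sum_{j\in\mathcal J}C_j$ and $\mathcal C'=\sum_{j\in\mathcal J}C_{j'}$.

We first bound $\Gamma[\mu,\mu]$. Put $\nu(d\omega)=\omega^2\mu(d\omega)$. Lemma 1(b), applied to $\dot\xi_j$ and $\ddot\xi_j$, gives $\int(1+\omega^2)\,d\nu\lesssim1$. Hops on different bonds are orthogonal for the trace, so

$$
\nu(\mathbb R)=\frac{2J^2}K\sum_{j\in\mathcal J}\ \sum_{i,i+1\in I_j}(Z_{i+1}-Z_i)^2\,\|b_i^\dagger b_{i+1}\|_{2}^2 ,
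$$

with the norm taken in $\tau_j$.

By Lemma 1(a) with $p=4$, all $j\in\mathcal J$ have $N_j/\ell\in[\rho/2,3\rho/2]$, except with probability $\lesssim rK^2/\ell^4\lesssim T^{-1}$. In every configuration of such a block, at least $c\ell/n_*$ sites are occupied and at least $\ell/4$ are not full. Exchangeability of the sites gives $\|b_i^\dagger b_{i+1}\|_2^2\ge c/n_*$. By (Z2), $\nu(\mathbb R)\gtrsim1$.

Hence $\nu([-\Omega,\Omega])\gtrsim1$ for some $1\le\Omega\lesssim1$, and $|\lambda|\Omega\le1$ for large $K$. Cut $[-\Omega,\Omega]$ into at most $3\Omega t$ intervals $L$ of length at most $1/t$. Keep only the pairs $\omega,\omega'$ in (9) that lie in the same interval. The Cauchy–Schwarz inequality gives

$$
\Gamma[\mu,\mu]\ge\frac{t^2}4\sum_L\nu(L)\mu(L)\ge\frac{t^2}{4\Omega^2}\sum_L\nu(L)^2\gtrsim t. \tag{10}
$$

No regularity of $\mu$ has been used, so it does not matter whether $H_0$ is localized.

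Next we compare $\mu'$ with $\mu$. Regard $C_j(s)$ as a function $C_j(s;\zeta_j)$ of the data $\zeta_j$, which consist of $N_j$ and the $w_i$ in $I_j$. For equal data, (Z3) shows that $H_j$ and $H_{j'}$ differ by $\lesssim1/r$ in norm. The operators $\xi_j(0)$ and $\xi_{j'}(0)$ differ by $\lesssim\ell K^{-3/2}$. Duhamel's formula gives

$$|C_j(s;\zeta)-C_{j'}(s;\zeta)|\lesssim Tr^{-2}\qquad(|s|\le T).$$

The joint law of the data is invariant under each exchange $\zeta_j\leftrightarrow\zeta_{j'}$. The differences $C_j(s;\zeta_j)-C_j(s;\zeta_{j'})$ are therefore centered and mutually orthogonal, and each is $\lesssim1/r$. So the mean of $|\mathcal C(s)-\mathcal C'(s)|$ is $\lesssim r^{-1/2}+T/r\lesssim r^{-1/2}$.

Finally,

$$
|\Gamma[\mu,\mu']-\Gamma[\mu,\mu]|\le\nu(\mathbb R)\,t\int_{-t}^t|\mathcal C-\mathcal C'|\,ds ,
$$

and the right side has mean $\lesssim t^2r^{-1/2}$. By Markov's inequality it is less than half of the lower bound (10), except with probability $\lesssim tr^{-1/2}\le T^{-3}$. Thus $\Gamma\gtrsim t$ with the required probability. Inserting this in (8) and collecting the errors proves Proposition 1. ∎

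## V. Summary

In the standard thermodynamic limit, the cavity Bose–Hubbard chain has no window of rescaled energy in which a finite fraction of the eigenstates obeys the area law. A mobility edge between area-law states and more entangled ones therefore cannot persist at any fixed $\epsilon$. This confirms, for entanglement, the prediction of [12]. Bounded on-site disorder does not restore the area law. For typical eigenstates, neither does a coupling that grows as $K^{1/2-\delta}$.

The cavity couples the collective density fluctuations of the two halves. These have nearly the same frequency spectrum and are always in resonance. The resulting energy exchange entangles the halves, however slow the local transport is.

Several questions remain open. We have not proved a volume law, eigenstate thermalization or random-matrix level statistics. At fixed $U_1$, all states of extensive energy move to $\epsilon=0$. The self-organized states of negative energy density are an exponentially small minority there, and our theorems do not constrain them. The super-extensive scaling $U_1\propto K$ of [12] lies outside the range (2). Finally, the exponents are not optimized and the bounds are asymptotic, so they are compatible with the localized regime seen at accessible sizes [9,10,12].

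## Appendix: Details on the eigenstates at positive rescaled energy

We prove Lemma 2. Condensation on one site above the infinite-temperature energy is known for the Bose–Hubbard model without hopping [19]. We need a quantitative version that includes hopping and the cavity. Put

$$
\bar n=\lceil\sqrt{\epsilon_1}K\rceil,\qquad\mathcal D_*=K\mathcal N(K-\bar n),\qquad k_*=\Big\lceil\frac{\ln K}{\sqrt{\ln\ln K}}\Big\rceil .
$$

Call a quantity *negligible* if its ratio to $\mathcal D_*$ decays faster than every power of $K$. Call a configuration *relevant* if $Q\ge\bar n^2-3k_*K$. Call it *good* if one site holds $k$ bosons, with

$$\bar n-4k_*/\sqrt{\epsilon_1}\le k\le\bar n+n_*, \tag{A1}$$

and all other sites hold at most $n_*$. The sectors of Lemma 2 are those satisfying (A1). By (5), their total dimension is at most $C^{k_*}\mathcal D_*=K^{o(1)}\mathcal D_*$. The density on the other sites tends to $1-\sqrt{\epsilon_1}>0$.

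**Counting configurations.** We show that the number of relevant configurations that are not good is negligible.

In a relevant configuration, the largest occupation satisfies $k\ge Q/K\ge\epsilon_1K/2$. Call a site large if it holds more than $L=C_2\ln K$ bosons. Let $m$ be the number of bosons on the large sites other than the maximal one. The sites that are not large contribute at most $LK$ to $Q$. Therefore $(k+m)^2\ge\bar n^2-2LK+\epsilon_1Km$, and

$$k+m-\bar n\ge\epsilon_1m/2-2L/\sqrt{\epsilon_1}. \tag{A2}$$

For given $m$, there are at most $2K^{2+2m/L}$ choices for the positions and occupations of the large sites. By (5) and (A2), each has at most $K^{O(1)}(2/3)^{\epsilon_1m/2}\mathcal N(K-\bar n)$ completions. For large $C_2$ the product decays exponentially in $m$. The configurations with $m>n_*$ are thus negligible in number.

If $m\le n_*$, all other sites hold at most $n_*$ bosons, and $k\ge\bar n-2n_*$ by (A2). The configurations with $k>\bar n+n_*$ number at most $(2/3)^{n_*}\mathcal D_*$.

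If $k$ is below the range (A1), the other sites must contribute at least $k_*K$ to $Q$. The uniform law on their configurations is that of independent geometric variables of mean $(K-k)/(K-1)\le1$, conditioned on their sum. By Stirling's formula, the conditioning event has probability at least $c/K$. Hoeffding's inequality for the variables $\min(n_i,n_*)^2$ bounds the fraction in question by $CKe^{-cK/n_*^4}$. This overwhelms the factor $C^{n_*}$ from (5), and the claim follows.

**Counting eigenstates.** By (6) and Weyl's inequality, the number of eigenvalues above the lower edge of the window is at least the number of configurations with some $n_i\ge\bar n+C$. A configuration has at most $1/\sqrt{\epsilon_1}$ such sites, so this number is at least $c\mathcal D_*$.

The eigenvalues above the upper edge are at most as numerous as the configurations with $Q\ge\epsilon_2K^2-O(K)$. These are relevant but not good, hence negligible in number. This proves (i). Weyl's inequality also shows that the window contains at most $K^{o(1)}\mathcal D_*$ eigenstates.

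**Support of the eigenstates.** Let $\psi_a$ lie in the window, so that $E_a\ge\frac U2(\bar n^2-C_3K)$. Let $a_l$ be the norm of its component with $Q\le\bar n^2-C_3K-2lK$.

One hop changes $Q$ by at most $2K$. The equation $(E_a-\frac U2Q)\psi_a=H_1\psi_a$ therefore gives $lUK\,a_l\le C_1K\,a_{l-1}$. Hence $a_{k_*}\le(C_1/U)^{k_*}/k_*!$, which decays faster than any power of $K$.

Let $\Pi_i$ project on the good configurations with maximal site $i$, and let $\Pi=\sum_i\Pi_i$. The last estimate and the count of configurations show that $\sum_a\|(1-\Pi)\psi_a\|^2$ is negligible. A single hop cannot connect different $\Pi_i$. It follows that $\sum_{a,i}\|(\Pi_iH\Pi_i-E_a)\Pi_i\psi_a\|^2$ is negligible too.

**Effective Hamiltonian.** We now freeze the occupation of site $i$ by a Schrieffer–Wolff transformation [20] on the range of $\Pi_i$. Let $h_0=\frac U2n_i(n_i-1)$. Let $h_1=h_++h_+^\dagger$ be the hopping on the bonds touching $i$, where $h_+$ raises $n_i$. Then $\|h_1\|\lesssim\sqrt K$.

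The operator $S_1=[U(n_i-1)]^{-1}h_+-\text{h.c.}$ has norm $\lesssim K^{-1/2}$ and satisfies $[h_0,S_1]=h_1$. Therefore

$$e^{S_1}(h_0+h_1)e^{-S_1}=h_0+\tfrac12[S_1,h_1]$$

up to an error of norm $\lesssim K^{-1/2}$. The commutator has norm $\lesssim1$ and changes $n_i$ by $0$ or $\pm2$. A second rotation of the same kind, with generator of norm $\lesssim1/K$, removes the $\pm2$ part up to an error $\lesssim1/K$.

The combined unitary $\mathcal U_i$ conserves the particle number, acts only on $i$ and its neighbors, and obeys $\|\mathcal U_i-1\|\lesssim K^{-1/2}$. Since $\|n_i-\bar n\|\lesssim1$, conjugation by $\mathcal U_i$ changes the other local terms, and also $\sqrt KX$, by $\lesssim K^{-1/2}$. As $\|X\|\le\sqrt K$, the cavity term changes by $\lesssim K^{-1/2}$ as well.

Thus, within an error $\lesssim K^{-1/2}$, the operator $\mathcal U_i\Pi_iH\Pi_i\mathcal U_i^\dagger$ is block diagonal in $n_i$. Up to a constant, its block $H_\sigma$ at $n_i=k$ is a truncated chain with a defect at $i$. The condensate enters through the defect and through the bounded potential strength $W=-2U_1kZ_i/K$.

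For $\sigma=(i,k)$, let $v_{a\sigma}$ be the component of $\mathcal U_i\Pi_i\psi_a$ with $n_i=k$. Orthonormality of the $\psi_a$ gives (ii). The ranges of the $\Pi_i$ are mutually orthogonal, so the estimates above give (iii). ∎
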